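\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{A short proof of solvability in H\"older spaces for the model Zakai equation with discontinuous observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Mikulevi\v{c}ius and Pragarauskas on existence, uniqueness and H\"older estimates for a parabolic integro-differential equation driven by a Poisson martingale measure. The equation is solved as a family of linear ordinary differential equations in Banach spaces, without a fundamental solution. The jump kernel need not be smooth or non-negative.
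\end{abstract}

\section{Introduction}

Let $(\Omega,\mathcal{F},\mathbf{P})$ be a complete probability space whose filtration $\mathbb{F}=(\mathcal{F}_t)$ satisfies the usual conditions. Let $q(dt,dz)$ be a compensated $\mathbb{F}$-Poisson measure with intensity $\Pi(dz)dt$, where $(U,\mathcal{U},\Pi)$ is a $\sigma$-finite measure space. For $\alpha\in(0,2]$ and $\lambda\geq0$ we study, in $H=[0,T]\times\mathbf{R}^d$, the Cauchy problem
\begin{equation}
\left\{
\begin{array}{l}
du(t,x)=\big[(A_t-\lambda)u(t,x)+f(t,x)\big]dt+\int_U g(t,x,z)\,q(dt,dz),\\[2pt]
u(0,x)=0.
\end{array}
\right.\label{eq}
\end{equation}
Here
\begin{eqnarray}
A_tv(x)&=&\int\big[v(x+y)-v(x)-\chi(y)(\nabla v(x),y)\big]\,m(t,y)\frac{dy}{|y|^{d+\alpha}}\notag\\
&&+\,(b(t),\nabla v(x))1_{\alpha=1}+\frac12\sum_{k,l=1}^dB^{kl}(t)\partial^2_{kl}v(x)1_{\alpha=2},\label{A}
\end{eqnarray}
and $\chi(y)=1_{\alpha>1}+1_{|y|\leq1}1_{\alpha=1}$. The coefficients $m,b,B$ are real, measurable and non-random, $m(t,y)$ depends on $y$ only through $y/|y|$, and $m=0$ if $\alpha=2$. Problem (\ref{eq}) models the Zakai equation \cite{za} for the unnormalized conditional density of a stable-like signal observed through a jump process. A derivation can be found in \cite{mp}.

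For Wiener noise, second order equations in H\"older classes of $L_p(\Omega)$-valued functions were treated in \cite{ro}, \cite{m}, \cite{dl}, and integro-differential equations in \cite{mp09}. Problem (\ref{eq}) was solved in these classes by Mikulevi\v{c}ius and Pragarauskas \cite{mp}. For smooth data they construct a solution from an auxiliary stable process, smooth modifications of stochastic integrals and the It\^o--Wentzell formula. They then differentiate the symbol of $A_t$ to estimate the dyadic pieces of the fundamental solution and of its time increments, and pass to the limit. We know of no other proof of their theorem. Related estimates have been obtained from probabilistic representations or heat kernel bounds, in \cite{mx}, \cite{hww} for deterministic equations with rough L\'evy measures and in \cite{wdl} for transport-diffusion equations with L\'evy noise.

In this paper we derive the whole theorem of \cite{mp} from two observations. First, the noise is needed only through the fact that $t\mapsto\int_0^t\int_Ug\,q(ds,dz)$ is a H\"older path of order $1/p$ in $L_p(\Omega)$. This makes (\ref{eq}) a deterministic equation for functions with values in a Banach space. Second, suppose that the Fourier transform of $v$ is supported in a ball with centre $\xi$ and radius small compared with $|\xi|$. The product rule then shows that $A_tv$ equals $v$ times the value of the symbol at $\xi$, up to a relatively small error. On such functions the equation is a small perturbation of a scalar damped equation, and Gronwall's inequality estimates its solution. No fundamental solution, derivative of the symbol, auxiliary process, stochastic convolution or smooth modification is used.

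The closest argument known to us is that of Li and Zhao \cite{lz}, who build on \cite{wz}. For a deterministic equation with drift and $\alpha<1$, they cut the dyadic annuli into narrow cones and prove a maximum principle on each piece, using compactness and the positivity of the L\'evy measure. Our Lemma \ref{freeze} takes the place of such a principle. It is a quantitative form of the localization step in the proof of Wiener's $1/f$ theorem (cf.\ \cite{ru}, Section 2.6). The subtraction of the terminal value of the driving path in Lemma \ref{block} is borrowed from the pathwise theory of stochastic convolutions \cite{pv}; see also \cite{glt} for equations driven by H\"older paths. As in \cite{mp}, we use a moment inequality and the dyadic description of H\"older spaces. Both are classical (see \cite{ku}, \cite{bl}), and we prove the forms that we need.

Section 2 contains the notation and the statement of the theorem. Section 3 contains four lemmas, from which the theorem is deduced in Section 4.

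\section{Notation and main result}

\subsection{Notation}

We write $\mathcal{S}$ for the Schwartz space on $\mathbf{R}^d$, $e_\xi(x)=e^{i(\xi,x)}$ and $\widehat\phi(\xi)=\int e_{-\xi}\phi\,dx$. For $\sigma\in[0,2]$ and $\phi\in\mathcal{S}$, let $\partial^\sigma\phi$ be the function with Fourier transform $|\xi|^\sigma\widehat\phi$. It is integrable; see (\ref{frac}) below.

Let $V$ be a complex Banach space. Derivatives of $V$-valued functions are taken in the norm of $V$, and integrals are Bochner integrals. The space $C_b(V)$ consists of the bounded continuous $v\colon\mathbf{R}^d\to V$, with $\|v\|=\sup_x|v(x)|_V$. For $v,w\in C_b(V)$, the equality $\partial^\sigma v=w$ has the distributional meaning: $(\partial^\sigma\phi)*v=\phi*w$ for all $\phi\in\mathcal{S}$. It is preserved under uniform limits. For $\gamma\in(0,1)$, let $C^{\sigma,\gamma}(V)$ be the Banach space of those $v\in C_b(V)$ for which
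\begin{equation}
\|v\|_{\sigma,\gamma}=\|v\|+\|\partial^\sigma v\|1_{\sigma>0}+\sup_{x\neq y}\frac{|\partial^\sigma v(x)-\partial^\sigma v(y)|_V}{|x-y|^\gamma}<\infty.\label{norm}
\end{equation}

Put $V_p=L_p(\Omega)$ and $V_{r,p}=L_p(\Omega;L_r(U,\Pi))$, with norms $|\cdot|_p$ and $|\cdot|_{r,p}$, and let $\mathcal{R}$ be the progressive $\sigma$-algebra. The class $C^{\sigma,\gamma}_p(H)$ consists of the real $\mathcal{R}\otimes\mathcal{B}(\mathbf{R}^d)$-measurable $u$ for which $u(t)=u(t,\cdot)$, $t\in[0,T]$, is bounded in $C^{\sigma,\gamma}(V_p)$. Its norm $\|u\|_{\sigma,\gamma;p}$ is obtained by taking the supremum over $t$ in each term of (\ref{norm}). The class $C^{\sigma,\gamma}_{r,p}(H\times U)$ of real $\mathcal{R}\otimes\mathcal{B}(\mathbf{R}^d)\otimes\mathcal{U}$-measurable functions and its norm $\|g\|_{\sigma,\gamma;r,p}$ are defined in the same way from $V_{r,p}$.

Fix a real $\eta\in\mathcal{S}$ with $\widehat\eta(\xi)=1$ for $|\xi|\leq1$ and $\widehat\eta(\xi)=0$ for $|\xi|\geq2$. Set
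\[
\eta_j(x)=2^{jd}\eta(2^jx),\qquad\varphi_0=\eta,\qquad\varphi_j=\eta_j-\eta_{j-1}\quad(j\geq1).
\]
Then $\widehat\varphi_j$ is supported in $D_j$, where $D_0=\{|\xi|\leq2\}$ and $D_j=\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$ for $j\geq1$.

For a compact set $D$, let $X(D)$ be the space of those $v\in C_b(V)$ whose spectrum (the support of the distribution $\widehat v$) lies in $D$, and put $X_j=X(D_j)$. This is a closed subspace of $C_b(V)$, invariant under translations. If $D\subset\{|\xi|\leq\rho\}$, each $v\in X(D)$ equals its convolution with $(2\rho)^d\eta(2\rho\,\cdot)$. So $v$ is smooth, its derivatives belong to $X(D)$, and Bernstein's inequalities hold:
\begin{equation}
\|\nabla^kv\|\leq C(d)\rho^k\|v\|,\qquad k=1,2.\label{bern}
\end{equation}

\subsection{Main result}

As in \cite{mp}, for $\alpha=1$ we always suppose that
\begin{equation}
\int_{S^{d-1}}y\,m(t,y)\,dS(y)=0,\qquad t\in[0,T],\label{canc}
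\end{equation}
where $dS$ is the surface measure on the unit sphere. The symbol $\psi$ of $A_t$ is defined by $A_te_\xi=\psi(t,\xi)e_\xi$. We make two assumptions, with constants $\mu,K>0$.

\medskip
\textbf{A1.} $\mathrm{Re}\,\psi(t,\xi)\leq-\mu|\xi|^\alpha$ for all $t\in[0,T]$ and $\xi\in\mathbf{R}^d$.

\smallskip
\textbf{A2$'$.} $\int_{S^{d-1}}|m(t,y)|\,dS(y)+|b(t)|1_{\alpha=1}+|B(t)|1_{\alpha=2}\leq K$ for all $t\in[0,T]$.

\begin{definition}
A function $u\in C_p^{\alpha,\beta}(H)$ solves (\ref{eq}) if, for every $(t,x)\in H$, the following equality holds in $V_p$:
\begin{equation}
u(t,x)=\int_0^t\big[(A_s-\lambda)u(s,x)+f(s,x)\big]ds+\int_0^t\!\int_Ug(s,x,z)\,q(ds,dz).\label{sol}
\end{equation}
\end{definition}

Lemma \ref{dyad}(iii) below shows that (\ref{A}) makes sense for such $u$. By Fubini's theorem, the $V_p$-valued integrals in $dy$ and $ds$ agree almost surely with the pathwise integrals of measurable versions.

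\begin{theorem}
\label{main}Suppose that \textbf{A1} and \textbf{A2$'$} hold. Let $p\geq2$, and let $\alpha,\alpha'\in(0,2]$ and $\beta,\beta'\in(0,1)$ satisfy $\alpha'+\beta'=\alpha(1-1/p)+\beta$. For any $f\in C_p^{0,\beta}(H)$ and $g\in C_{r,p}^{\alpha',\beta'}(H\times U)$, $r=2,p$, problem (\ref{eq}) has exactly one solution $u\in C_p^{\alpha,\beta}(H)$. With
\[
N=\|f\|_{0,\beta;p}+\sum_{r=2,p}\|g\|_{\alpha',\beta';r,p}
\]
and a constant $C=C(\alpha,\beta,p,d,\mu,K,T)$, it satisfies:

\smallskip
$\mathrm{(i)}$ \ $\|u\|_{\alpha,\beta;p}\leq CN$;

\smallskip
$\mathrm{(ii)}$ \ $\displaystyle\|u\|_{0,\beta;p}\leq C\Big(T\wedge\frac1\lambda\Big)^{1/p}\Big(\|f\|_{0,\beta;p}+\sum_{r=2,p}\|g\|_{0,\beta;r,p}\Big)$;

\smallskip
$\mathrm{(iii)}$ \ $\|u(t',\cdot)-u(t,\cdot)\|_{\alpha',\beta';p}\leq C(t'-t)^{1/p}N$ for $0\leq t\leq t'\leq T$.
\end{theorem}

\begin{remark}
Assumption \textbf{A1} is that of \cite{mp}. Assumption \textbf{A2} of \cite{mp} bounds $b$, $B$ and the derivatives of $m$ of orders $0,\ldots,[d/2]+1$ on the sphere by a constant $C^{(\alpha)}$. It implies \textbf{A2$'$} with $K=C(d)C^{(\alpha)}$. Thus Theorem \ref{main} contains the main theorem (Theorem 3) of \cite{mp}, including the independence of $C$ from $\lambda$, $\alpha'$ and $\beta'$.
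\end{remark}

From now on, positive constants $C,c$ written without arguments depend only on $\alpha,\beta,p,d,\mu,K,T$.

\section{Auxiliary results}

\subsection{Moment estimate}

Let $W$ be the Banach space of $\mathcal{R}\otimes\mathcal{U}$-measurable functions $h$ with
\[
|h|_W=\sum_{r=2,p}\sup_{t\leq T}|h(t,\cdot)|_{r,p}<\infty.
\]
As usual, $h$ is integrated against $q$ through a predictable function equal to it almost everywhere.

\begin{lemma}
\label{mom}For $h\in W$ and $0\leq t_0\leq t\leq T$,
\[
\bigg|\int_{t_0}^t\!\int_Uh(s,z)\,q(ds,dz)\bigg|_p\leq C(t-t_0)^{1/p}|h|_W.
\]
\end{lemma}

\begin{proof}
We may take $h$ real with $|h|_W\leq1$. Denote the integral by $Q_t$. Choose stopping times $\tau_n\geq t_0$ which localize the local martingale in It\^o's formula for $|Q|^p$ and are such that $|Q_s|\leq n$ for $s<\tau_n$. Since
\[
0\leq|x+y|^p-|x|^p-p|x|^{p-2}xy\leq C\big(|x|^{p-2}y^2+|y|^p\big),
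\]
that formula gives
\[
y_n(t):=\mathbf{E}|Q_{t\wedge\tau_n}|^p\leq C\,\mathbf{E}\int_{t_0}^{t\wedge\tau_n}\Big(|Q_s|^{p-2}\int_Uh^2d\Pi+\int_U|h|^pd\Pi\Big)ds.
\]
Now $|x|^{p-2}a\leq|x|^p+a^{p/2}$ for $a\geq0$. Hence $y_n$ is bounded and $y_n(t)\leq C\int_{t_0}^t(1+y_n(s))ds$. Gronwall's inequality yields $y_n(t)\leq C(t-t_0)$, and Fatou's lemma finishes the proof.
\end{proof}

\subsection{Solution for input functions with compact spectrum}

In the rest of Section 3, $V$ is an arbitrary complex Banach space.

\begin{lemma}
\label{freeze}Let $D$ be a compact subset of the closed ball with centre $\xi$ and radius $\rho>0$. Then $A_t$ maps $X(D)$ into itself, and
\begin{equation}
\|A_tv-\psi(t,\xi)v\|\leq C_0\big(\rho^\alpha+(\rho|\xi|)^{\alpha/2}\big)\|v\|,\qquad v\in X(D),\label{fr}
\end{equation}
where $C_0=C(\alpha,d)K$.
\end{lemma}

\begin{proof}
First let $\xi=0$, so that $\psi(t,\xi)=0$. In (\ref{A}) we may replace $\chi(y)$ by $\chi(\rho y)$; for $\alpha=1$ this follows from (\ref{canc}). By Taylor's formula and (\ref{bern}),
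\begin{equation}
\|v(\cdot+y)-v-\chi(\rho y)(\nabla v,y)\|\leq C(d)\,\ell(\rho|y|)\|v\|,\label{tay}
\end{equation}
where $\ell(s)$ equals $s\wedge1$, $s^2\wedge1$ or $s^2\wedge s$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. For $\alpha<2$, polar coordinates give
\[
\int\ell(\rho|y|)\frac{|m(t,y)|dy}{|y|^{d+\alpha}}\leq K\rho^\alpha\int_0^\infty\frac{\ell(s)ds}{s^{1+\alpha}}=C(\alpha)K\rho^\alpha.
\]
So the integral in (\ref{A}) converges in $X(D)$. The local terms are bounded by (\ref{bern}), and (\ref{fr}) follows.

For general $\xi$ write $v=e_\xi w$ with $w\in X(D-\xi)$. The product rule reads
\[
A_tv-\psi(t,\xi)v=e_\xi\,(A_tw+\Gamma),
\]
where $\Gamma=\frac i2((B(t)+B(t)^*)\xi,\nabla w)$ if $\alpha=2$, and
\[
\Gamma=\int(e^{i(\xi,y)}-1)\big[w(\cdot+y)-w\big]\,m(t,y)\frac{dy}{|y|^{d+\alpha}}\qquad\text{if }\alpha<2.
\]
The first case bounds $A_tw$. By (\ref{bern}), $\|\Gamma\|\leq C(d)K\rho|\xi|\|w\|$ if $\alpha=2$. If $\alpha<2$, then (\ref{bern}) and the Cauchy--Schwarz inequality give
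\[
\|\Gamma\|\leq C(d)K\|w\|\int_0^\infty(1\wedge|\xi|s)(1\wedge\rho s)\frac{ds}{s^{1+\alpha}}\leq C(\alpha,d)K(\rho|\xi|)^{\alpha/2}\|w\|.
\]
As $\|w\|=\|v\|$, this proves (\ref{fr}).
\end{proof}

\medskip
Taking $\xi=0$ and $\rho=2^{j+1}$, we obtain
\begin{equation}
\|A_tv\|\leq C2^{j\alpha}\|v\|,\qquad v\in X_j.\label{bdd}
\end{equation}
On $X_j$ the operator $A_t$ commutes with translations, hence with convolutions. It is a bounded linear function of the triple $(m(t,\cdot),b(t),B(t))$, where $m(t,\cdot)$ is regarded as an element of the separable space $L_1(S^{d-1})$. Therefore $t\mapsto A_t$ is Bochner measurable for the operator norm on $X_j$.

\begin{lemma}
\label{block}Let $j\geq0$, $\theta\in(0,1]$ and $\Lambda=2^{j\alpha}+\lambda$. Let $G\colon[0,T]\to X_j$ satisfy $G(0)=0$ and $\|G(t)-G(s)\|\leq R|t-s|^\theta$. Then the equation
\begin{equation}
v(t)=\int_0^t(A_s-\lambda)v(s)\,ds+G(t)\label{ode}
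\end{equation}
has exactly one continuous solution $v\colon[0,T]\to X_j$, and
\begin{equation}
\|v(t)\|\leq CR\,(T\wedge\Lambda^{-1})^\theta.\label{key}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{bdd}), $L_s=A_s-\lambda$ has norm at most $C\Lambda$ on $X_j$, so Picard iteration gives existence and uniqueness.

Suppose first that $v$ and $G$ take values in a subspace $X(D)$, $D\subset D_j$, on which
\begin{equation}
L_s=a_s+E_s,\qquad a_s\in\mathbf{C},\qquad\mathrm{Re}\,a_s+\|E_s\|\leq C-c\Lambda.\label{diss}
\end{equation}
Fix $t$ and put $w(s)=v(s)+G(t)-G(s)$ for $s\leq t$. By (\ref{ode}), $w$ is Lipschitz, $w(0)=G(t)$, $w(t)=v(t)$, and almost everywhere
\[
w'(s)=(a_s+E_s)w(s)+L_s[G(s)-G(t)].
\]
Since $|1+\varepsilon a_s|=1+\varepsilon\,\mathrm{Re}\,a_s+o(\varepsilon)$ as $\varepsilon\downarrow0$, it follows that
\[
\frac d{ds}\|w(s)\|\leq(C-c\Lambda)\|w(s)\|+C\Lambda R(t-s)^\theta\qquad\text{a.e.}
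\]
By Gronwall's inequality,
\[
\|v(t)\|\leq CR\Big(e^{-c\Lambda t}t^\theta+\Lambda\int_0^te^{-c\Lambda s}s^\theta ds\Big)\leq CR\,(t\wedge\Lambda^{-1})^\theta.
\]

It remains to reduce to (\ref{diss}). For $j=0$ it holds on all of $X_0$, with $a_s=-\lambda$ and $E_s=A_s$. Let $j\geq1$, and choose $\delta>0$ with $C_0(\delta^\alpha+\delta^{\alpha/2})\leq\mu/2$. Cover the annulus $\{1/2\leq|\xi|\leq2\}$ by finitely many open balls with centres $\xi_k$ in the annulus and radii $\delta|\xi_k|$. Take smooth functions $\zeta_k$ supported in these balls with $\sum_k\zeta_k=1$ near the annulus. These choices do not depend on $j$.

Let $P_k$ be convolution with the function whose Fourier transform is $\zeta_k(2^{-j}\cdot)$. By scaling, $\|P_k\|\leq C$, and $\sum_kP_k$ is the identity on $X_j$. The pair $P_kv,P_kG$ satisfies (\ref{ode}). It takes values in $X(D)$, where $D$ is the intersection of $D_j$ with the closed ball with centre $2^j\xi_k$ and radius $\delta|2^j\xi_k|$. On this space take $a_s=\psi(s,2^j\xi_k)-\lambda$ and $E_s=L_s-a_s$. By \textbf{A1} and Lemma \ref{freeze},
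\[
\mathrm{Re}\,a_s+\|E_s\|\leq-\frac\mu2|2^j\xi_k|^\alpha-\lambda\leq-c\Lambda.
\]
Thus each $P_kv$ satisfies (\ref{key}), and so does their sum $v$.
\end{proof}

\subsection{Characterization of H\"older spaces}

\begin{lemma}
\label{dyad}Let $\sigma\in[0,2]$ and $\gamma\in(0,1)$.

$\mathrm{(i)}$ If $v\in C^{\sigma,\gamma}(V)$, then $\|\varphi_j*v\|\leq C(d)2^{-j(\sigma+\gamma)}\|v\|_{\sigma,\gamma}$, and $v=\sum_j\varphi_j*v$ in $C_b(V)$.

$\mathrm{(ii)}$ If $v_j\in X_j$ and the numbers $n_j=2^{j(\sigma+\gamma)}\|v_j\|$, $j\geq0$, are bounded, then $v=\sum_jv_j$ belongs to $C^{\sigma,\gamma}(V)$, and
\[
\|v\|_{\sigma,\gamma}\leq C(d,\gamma)\sup_jn_j,\qquad\|v\|_{\sigma,\gamma}\leq C(d)\sum_jn_j.
\]

$\mathrm{(iii)}$ If $\sigma=\alpha$ in $\mathrm{(ii)}$, then the derivatives in (\ref{A}) exist, the integral converges absolutely, and $A_tv=\sum_jA_tv_j$ in $C_b(V)$.
\end{lemma}

\begin{proof}
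We first check that for $\phi\in\mathcal{S}$
\begin{equation}
\|\partial^\sigma\phi\|_{L_1}\leq4\big(\|\phi\|_{L_1}+\|\Delta\phi\|_{L_1}\big).\label{frac}
\end{equation}
This is clear for $\sigma=0,2$. Otherwise let $\nu(ds)$ be the multiple of $s^{-1-\sigma/2}ds$ with $\int_0^\infty(1-e^{-s})\nu(ds)=1$. Taking Fourier transforms shows that $\partial^\sigma\phi=\int_0^\infty(\phi-e^{s\Delta}\phi)\nu(ds)$. The integrand has $L_1$-norm at most $2\|\phi\|_{L_1}\wedge s\|\Delta\phi\|_{L_1}$, and $1\wedge s\leq2(1-e^{-s})$, which gives (\ref{frac}).

(i) The bound is trivial for $j=0$. Define $\kappa$ by $\widehat\kappa(\xi)=|\xi|^{-\sigma}[\widehat\eta(\xi)-\widehat\eta(2\xi)]$. It has integral zero and is bounded in $\mathcal{S}$ uniformly in $\sigma$. For $j\geq1$ we have $\varphi_j=2^{-j\sigma}\partial^\sigma[2^{jd}\kappa(2^j\cdot)]$, so
\[
\varphi_j*v(x)=2^{-j\sigma}\int\kappa(y)\big[\partial^\sigma v(x-2^{-j}y)-\partial^\sigma v(x)\big]dy.
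\]
This proves the bound. The series therefore converges in $C_b(V)$, and its partial sums $\eta_n*v$ tend to $v$ pointwise.

(ii) Since $v_j=\eta_{j+2}*v_j$, we have $\partial^\sigma v_j=(\partial^\sigma\eta_{j+2})*v_j\in X_j$. By (\ref{frac}) for $\eta$, scaling and (\ref{bern}),
\[
\|\partial^\sigma v_j\|\leq C(d)2^{-j\gamma}n_j,\qquad\|\partial^\sigma v_j(\cdot+y)-\partial^\sigma v_j\|\leq C(d)(1\wedge2^j|y|)2^{-j\gamma}n_j.
\]
Now sum over $j$. Each of the numbers $(1\wedge2^j|y|)2^{-j\gamma}$ is at most $|y|^\gamma$, and their sum is at most $C(\gamma)|y|^\gamma$. This gives both estimates.

(iii) By (\ref{bern}), derivatives of order at most $\alpha$ may be taken term by term. By (\ref{tay}) with $\rho=2^{j+1}$,
\[
\int\|v_j(\cdot+y)-v_j-\chi(y)(\nabla v_j,y)\|\frac{|m(t,y)|dy}{|y|^{d+\alpha}}\leq C(1+j)2^{-j\gamma}n_j.
\]
The factor $1+j$ is needed only for $\alpha=1$, where it accounts for the gradient term on $1/\rho<|y|\leq1$. The right side is summable, so we may also integrate term by term.
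\end{proof}

\section{Proof of main result}

\subsection{Estimates of the input paths}

Put $\theta=1/p$, and consider the $V_p$-valued functions
\[
F(t,x)=\int_0^tf(s,x)\,ds,\qquad M(t,x)=\int_0^t\!\int_Ug(s,x,z)\,q(ds,dz).
\]
Let $(\sigma,\gamma)$ be either $(\alpha',\beta')$ or $(0,\beta)$. We claim that for $t\leq t'$
\begin{eqnarray}
\|F(t')-F(t)\|_{0,\beta}&\leq&(t'-t)\|f\|_{0,\beta;p},\label{F}\\
\|M(t')-M(t)\|_{\sigma,\gamma}&\leq&C(t'-t)^\theta\sum_{r=2,p}\|g\|_{\sigma,\gamma;r,p}.\label{M}
\end{eqnarray}

The first bound is Minkowski's inequality. For the second, regard $g$ as a $W$-valued function of $x$. As $\alpha'+\beta'>\beta$, Lemma \ref{dyad}, applied in $V_{r,p}$ at each time, shows that $g\in C^{0,\beta}(W)$ and that $2^{j(\alpha'+\beta')}\|\varphi_j*g\|$ is bounded. So $g\in C^{\alpha',\beta'}(W)$ by the same lemma in $W$. A bounded linear map of the target space commutes with convolutions, hence with $\partial^\sigma$. For the evaluation maps $h\mapsto h(t,\cdot)$, this shows that the norm of $g$ in $C^{\sigma,\gamma}(W)$ is at most $\sum_r\|g\|_{\sigma,\gamma;r,p}$. For the map $h\mapsto\int_t^{t'}\!\int_Uh\,q(ds,dz)$ of Lemma \ref{mom}, it then gives (\ref{M}).

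\subsection{Proof of Theorem \protect\ref{main}}

Take $V=V_p$, and let $u_j$ be the solution of (\ref{ode}) with $G=\varphi_j*(F+M)$. Apply Lemma \ref{block} separately to $\varphi_j*F$, with exponent $1$, and to $\varphi_j*M$, with exponent $\theta$. By (\ref{F}), (\ref{M}) and Lemma \ref{dyad}(i), with $h_j=T\wedge(2^{j\alpha}+\lambda)^{-1}$,
\begin{equation}
\|u_j(t)\|\leq C\Big(h_j2^{-j\beta}\|f\|_{0,\beta;p}+h_j^\theta\,2^{-j(\sigma+\gamma)}\sum_{r=2,p}\|g\|_{\sigma,\gamma;r,p}\Big).\label{uj}
\end{equation}
We show that $u=\sum_ju_j$ has all the stated properties.

\medskip
\emph{Estimates (i) and (ii).} Take $(\sigma,\gamma)=(\alpha',\beta')$ in (\ref{uj}). Since $h_j\leq2^{-j\alpha}$ and $\alpha\theta+\alpha'+\beta'=\alpha+\beta$, we get
\begin{equation}
\|u_j(t)\|\leq C2^{-j(\alpha+\beta)}N.\label{ujN}
\end{equation}
So the series converges, and Lemma \ref{dyad}(ii) gives (i). Estimate (ii) follows in the same way from $(\sigma,\gamma)=(0,\beta)$, because $h_j\leq T^{1-\theta}h_j^\theta$ and $h_j\leq T\wedge\lambda^{-1}$.

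\medskip
\emph{Estimate (iii).} Let $G$ be a continuous path in a Banach space, with $G(t)=0$ for $t\leq0$. The solution of $v(t)=G(t)-\lambda\int_0^tv(s)ds$ is
\[
JG(t)=G(t)-\int_0^\infty\lambda e^{-\lambda s}G(t-s)\,ds.
\]
This formula shows that $J$ at most doubles H\"older and Lipschitz constants. By (\ref{ode}),
\[
u_j=\varphi_j*JM+JG_j,\qquad\text{where}\quad G_j(t)=\int_0^tA_su_j(s)\,ds+\varphi_j*F(t).
\]
By (\ref{bdd}), (\ref{ujN}) and (\ref{F}), the Lipschitz constant of $G_j$ in $X_j$ is at most $C2^{-j\beta}N$. For every $n\geq0$ we can write
\[
u=\eta_n*JM+\sum_{j\leq n}JG_j+\sum_{j>n}u_j.
\]
Let $\tau=t'-t>0$. We bound the increment of the first term by (\ref{M}), noting that $\|\eta_n\|_{L_1}=\|\eta\|_{L_1}$. For the two sums we use the second estimate of Lemma \ref{dyad}(ii). The result is
\[
\|u(t')-u(t)\|_{\alpha',\beta'}\leq CN\Big(\tau^\theta+\tau\sum_{j\leq n}2^{j\alpha(1-\theta)}+\sum_{j>n}2^{-j\alpha\theta}\Big).
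\]
Take the least $n\geq0$ with $2^{n\alpha}\tau\geq1$. Then $2^{n\alpha}\tau\leq4\vee T$, and the right side is at most $CN\tau^\theta$.

\medskip
\emph{Existence.} By (\ref{bdd}) and (\ref{ujN}), the series $\sum_j(A_s-\lambda)u_j(s)$ converges uniformly in $s$. By Lemma \ref{dyad}(iii) its sum is $(A_s-\lambda)u(s)$. Adding the equations (\ref{ode}) for all $u_j$ therefore gives (\ref{sol}).

It remains to choose a measurable version of $u$. The real $\mathcal{F}_t$-measurable elements of $V_p$ form a closed real subspace which contains $F(s,x)$ and $M(s,x)$ for $s\leq t$. Hence it contains the values at times $s\leq t$ of all Picard iterates for $u_j$, and so it contains $u(t,x)$. Choose real $\mathcal{F}_t$-measurable representatives of $u(t,x)$ at the dyadic points, and put
\[
u^n(t,x)=u\big(2^{-n}[2^nt],\,2^{-n}[2^nx]\big),
\]
with integer parts taken in each coordinate. These functions are $\mathcal{R}\otimes\mathcal{B}(\mathbf{R}^d)$-measurable. By (ii) and (iii), $\sum_n|u^n(t,x)-u(t,x)|_p<\infty$, so $u^n(t,x)\to u(t,x)$ almost surely for each $(t,x)$. The required version is $\lim_nu^n$, taken to be zero where there is no finite limit.

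\medskip
\emph{Uniqueness.} Let $v\in C_p^{\alpha,\beta}(H)$ solve (\ref{eq}) with $f=0$ and $g=0$. By Lemma \ref{dyad} and (\ref{bdd}),
\[
A_sv(s)=\sum_kA_s(\varphi_k*v(s)),
\]
where the terms are $O(2^{-k\beta})$ in $C_b(V_p)$, uniformly in $s$. Hence (\ref{sol}) shows that $v$ is a Lipschitz path in $C_b(V_p)$. The series then shows that $A_sv(s)$ is Bochner integrable in $C_b(V_p)$ and that $\varphi_j*A_sv=A_s(\varphi_j*v)$. Convolving (\ref{sol}) with $\varphi_j$, we see that $\varphi_j*v$ is a continuous solution of (\ref{ode}) with $G=0$. It vanishes by Lemma \ref{block}, and so $v=\sum_j\varphi_j*v=0$. \ \rule{0.5em}{0.5em}

\begin{thebibliography}{99}

\bibitem{bl} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{dl} K. Du and J. Liu, On the Cauchy problem for stochastic parabolic equations in H\"older spaces, arXiv:1511.02573.

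\bibitem{glt} M. Gubinelli, A. Lejay and S. Tindel, Young integrals and SPDEs, \emph{Potential Anal.} 25 (2006), 307--326.

\bibitem{hww} Z. Hao, Z. Wang and M. Wu, Schauder's estimates for nonlocal equations with singular L\'evy measures, arXiv:2002.09887.

\bibitem{ku} H. Kunita, Stochastic differential equations based on L\'evy processes and stochastic flows of diffeomorphisms, in \emph{Real and Stochastic Analysis}, Birkh\"auser, 2004, 305--373.

\bibitem{lz} Y. Li and G. Zhao, On the Schauder estimates for non-local equations with drift: the supercritical case, arXiv:2608.09051.

\bibitem{m} R. Mikulevi\v{c}ius, On the Cauchy problem for parabolic SPDEs in H\"older classes, \emph{Ann. Probab.} 28 (2000), 74--103.

\bibitem{mp09} R. Mikulevi\v{c}ius and H. Pragarauskas, On H\"older solutions of the integro-differential Zakai equation, \emph{Stochastic Process. Appl.} 119 (2009), 3319--3355.

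\bibitem{mp} R. Mikulevi\v{c}ius and H. Pragarauskas, Model problem for integro-differential Zakai equation with discontinuous observation processes in H\"older spaces, arXiv:1008.1025.

\bibitem{mx} R. Mikulevi\v{c}ius and F. Xu, On the Cauchy problem for parabolic integro-differential equations in generalized H\"older spaces, arXiv:1806.07019.

\bibitem{pv} M. Pronk and M. Veraar, A new approach to stochastic evolution equations with adapted drift, \emph{J. Differential Equations} 256 (2014), 3634--3683.

\bibitem{ro} B. L. Rozovskii, On stochastic partial differential equations, \emph{Mat. Sb.} 96 (1975), 314--341.

\bibitem{ru} W. Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.

\bibitem{wz} H. Wang and Z. Zhang, A frequency localized maximum principle applied to the 2D quasi-geostrophic equation, \emph{Comm. Math. Phys.} 301 (2011), 105--129.

\bibitem{wdl} J. Wei, J. Duan and G. Lv, Schauder estimates for stochastic transport-diffusion equations with L\'evy processes, arXiv:1704.05582.

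\bibitem{za} M. Zakai, On the optimal filtering of diffusion processes, \emph{Z. Wahrsch. Verw. Gebiete} 11 (1969), 230--243.

\end{thebibliography}

\end{document}
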